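\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}

\begin{document}
\title[The Ceresa cycle of the Klein quartic]
{An elementary proof that the Ceresa cycle of\\
the Klein quartic is algebraically nontrivial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tadokoro's theorem that the cycle $C-C^-$
on the Jacobian of the Klein quartic $C$ is nonzero modulo algebraic
equivalence. It uses no numerical computation and no special functions.
The only estimates needed are that three iterated integrals lie between
$0$ and $1$, and that one of them exceeds $1/2$ by convexity.
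\end{abstract}

\maketitle

\section{Introduction}
Let $J(X)$ be the Jacobian variety of a compact Riemann surface $X$ of
positive genus. We regard $X$ as a curve in $J(X)$ by choosing a base
point, and put $X^-=(-1)_*X$. The Ceresa cycle $X-X^-$ is homologically
trivial, and its class modulo algebraic equivalence does not depend on
the base point. This class is nonzero for a very general curve of genus
at least $3$, by Ceresa \cite{Ce}. The first explicit example, the
Fermat quartic, is due to B.~Harris \cite{H2}. He used his harmonic
volume \cite{H1} to show that algebraic triviality would force twice a
certain iterated integral to lie in $\Z[\sqrt{-1}]$, and he evaluated
that integral numerically. We give a new proof of the corresponding
result for the Klein quartic.

\begin{mainthm}[Tadokoro \cite{T1}]
For the Klein quartic $C$, the class of $C-C^-$ on $J(C)$ modulo
algebraic equivalence is nonzero.
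\end{mainthm}

Tadokoro computes an intersection matrix of $C$ and the Poincar\'e duals
of its holomorphic forms. From these he expresses a value of the
harmonic volume by three iterated integrals, which he converts into
values of ${}_3F_2$ and evaluates by computer. Otsubo
\cite[Example 4.12]{O} obtained the theorem again from his formulas for
Fermat curves, also with a numerical last step. The stronger statement
that $C-C^-$ has infinite order follows from work of Kimura \cite{K} on
the $\ell$-adic Abel--Jacobi map; see \cite[Remark 4.13]{O}. We neither
use nor reprove that statement.

Our proof rests on Harris' obstruction and on the same three integrals,
which lie in the interval $(0,1)$. The number that must be shown not to
be an integer in \cite{T1} is $112$ times a weighted mean of them, so
one has to know them with some accuracy. We test the obstruction on
forms whose periods lie in $\Z[(-1+\sqrt{-7})/2]$, chosen so that the
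resulting numbers are only \emph{twice} a weighted mean
(Proposition \ref{value}). Such a number can be an integer only if the
mean is $1/2$. Varying the weights then forces all three integrals to be
$1/2$, and this contradicts the convexity of an arc
(Lemma \ref{bounds}). No intersection number has to be computed.

Sections \ref{volume} and \ref{cycle} give a direct proof of Harris'
criterion in the form we need, so that no result on the harmonic volume
is assumed. The criterion and the use of a discrete ring of periods are
his \cite{H2}; see also \cite{T2}. In Section \ref{klein} we take the
arcs, the normalized forms and the integrals $x_{i,j}$ from \cite{T1}.
Improving the obstruction by dividing a form by a common factor of its
periods also occurs in \cite[Section 4]{O}. What is new here, as far as
we know, is the choice of forms and cycles in Section \ref{choice} and
the argument that replaces the numerical evaluation.

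\section{A complex harmonic volume}\label{volume}
We attach a volume to each $2$-cycle in the cube of an elliptic curve
with complex multiplication. Chains are piecewise smooth and have
integer coefficients.

Let $R\subset\C$ be a subring which is also a lattice. Put $E=\C/R$ and
$\Omega=dz_1\wedge dz_2\wedge dz_3$ on $E^3$. The periods of $\Omega$
are sums of determinants with entries in $R$, so they lie in $R$. For a
chain $Z$ in $E^3$ we write $Z^-=(-1)_*Z$. On the second homology of any
torus, $-1$ acts trivially. Hence $Z-Z^-$ is a boundary for every
$2$-cycle $Z$.

\begin{defn}
For a $2$-cycle $Z$ in $E^3$, choose $W$ with $\partial W=Z-Z^-$ and set
$$v(Z)=\int_W\Omega\ \in\C/R.$$
\end{defn}

This is independent of $W$ and additive in $Z$. Moreover,
\begin{align}
v(\partial U)&=2\int_U\Omega
 &&\text{for every $3$-chain $U$,}\label{boundary}\\
v(Z)&=0
 &&\text{if $Z$ lies in one of the subtori $\{z_i=0\}$.}\label{plane}
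\end{align}
For \eqref{boundary}, take $W=U-U^-$ and use $(-1)^*\Omega=-\Omega$.
For \eqref{plane}, take $W$ inside the subtorus.

Now let $X$ be a compact Riemann surface with base point $P$, and let
$\alpha,\beta$ be holomorphic $1$-forms on $X$ with periods in $R$. They
define a holomorphic map
$$G\colon X\to E^2,\qquad
G(x)=\Bigl(\int_P^x\alpha,\ \int_P^x\beta\Bigr).$$
The iterated integral along a path $\gamma\colon[0,1]\to X$ is
$$\int_\gamma\alpha\beta
=\int_0^1\Bigl(\int_0^t\gamma^*\alpha\Bigr)\gamma^*\beta.$$
For $c\in R$, let $\lambda_c$ be the loop $t\mapsto tc$ in $E$.

\begin{lem}\label{torus}
If $\gamma$ is a loop based at $P$ and $c\in R$, then
$$v(\lambda_c\times G_*\gamma)=-2c\int_\gamma\alpha\beta\mod R.$$
\end{lem}
\begin{proof}
Lift $G_*\gamma$ to a path in $\C^2$, with coordinates $(z_2,z_3)$,
from $(0,0)$ to a point $(a,b)\in R^2$. Close it up by the segments from
$(a,b)$ to $(0,b)$ and from $(0,b)$ to $(0,0)$, and fill the result with
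a $2$-chain $D$. The form $z_2\,dz_3$ vanishes on both segments, so
Stokes' theorem gives $\int_Ddz_2\wedge dz_3=\int_\gamma\alpha\beta$.
Project $D$ to $E^2$. The segments become loops $\delta\subset\{z_3=0\}$
and $\delta'\subset\{z_2=0\}$, and
$$-\partial(\lambda_c\times D)=\lambda_c\times G_*\gamma
+\lambda_c\times\delta+\lambda_c\times\delta'.$$
Apply $v$, using \eqref{boundary} on the left and \eqref{plane} for the
last two terms.
\end{proof}

\section{The cycle $X-X^-$ and iterated integrals}\label{cycle}
We derive from Lemma \ref{torus} a necessary condition for algebraic
triviality. Embed $X$ in $J(X)$ so that $P$ goes to $0$.

If $X-X^-$ is algebraically equivalent to zero, it is the difference of
two members of an algebraic family of $1$-cycles over a connected smooth
curve. The members over a path joining the two parameters sweep out a
$3$-chain $W$, which lies in an algebraic subset of dimension at most
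$2$. Therefore
\begin{equation}\label{griffiths}
\partial W=X-X^-,\qquad
\int_W\Theta=0\quad\text{for every holomorphic $3$-form $\Theta$ on }J(X).
\end{equation}
This standard observation (see \cite{G}, \cite{H2}) is all that we use
about algebraic equivalence.

We extend integrals and iterated integrals linearly to formal sums of
loops.

\begin{prop}[Harris' criterion]\label{criterion}
Let $\alpha,\beta$ be holomorphic $1$-forms on $X$ with periods in $R$.
Let $L=\sum_kc_k\gamma_k$ be a formal sum of loops based at $P$, with
$c_k\in R$, such that $\int_L\omega=0$ for every holomorphic $1$-form
$\omega$. If $X-X^-$ is algebraically equivalent to zero, then
$$2\int_L\alpha\beta\in R.$$
\end{prop}
\begin{proof}
Let $\theta\in H^1(X;\C)$ be the Poincar\'e dual of $L$. Its period on
a loop $\delta$ is $\sum_kc_k(\gamma_k,\delta)\in R$, where $(\ ,\ )$ is
the intersection pairing. By hypothesis $\int_X\theta\wedge\omega=0$ for
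all holomorphic $\omega$. So the $(0,1)$-part of $\theta$ is zero, and
we may take $\theta$ to be a holomorphic form. Define $f\colon X\to E$
by $f(x)=\int_P^x\theta$. On first homology,
$f_*\delta=\sum_k(\gamma_k,\delta)\lambda_{c_k}$.

Consider the K\"unneth decomposition of the graph
$\Gamma=\{(f(x),x)\}\subset E\times X$. Its component in
$H_1(E;\Z)\otimes H_1(X;\Z)$ corresponds to $f_*$ under Poincar\'e
duality on $X$, up to a sign depending on conventions. Hence there are
an integer $d$ and a $3$-chain $U$ in $E\times X$ with
$$\Gamma=\{0\}\times X+d\,(E\times\{P\})
\pm\sum_k\lambda_{c_k}\times\gamma_k+\partial U.$$
Push this forward by $\Psi=\mathrm{id}\times G\colon E\times X\to E^3$
and apply $v$. The first two terms contribute $0$ by \eqref{plane}. The
last contributes $0$ by \eqref{boundary}, because $\Psi^*\Omega$ is a
holomorphic $3$-form on a complex surface. Lemma \ref{torus} now gives
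$$v(\Psi_*\Gamma)=\mp2\int_L\alpha\beta\mod R.$$

On the other hand, the map $(f,G)\colon X\to E^3$ sends $P$ to $0$, so
it extends to a holomorphic homomorphism $h\colon J(X)\to E^3$. We have
$\Psi_*\Gamma=h_*X$. With $W$ as in \eqref{griffiths}, the chain $h_*W$
has boundary $h_*X-(h_*X)^-$. Thus
$v(\Psi_*\Gamma)=\int_Wh^*\Omega=0$.
\end{proof}

\section{Some iterated integrals on the Klein quartic}\label{klein}
We apply Proposition \ref{criterion} to the Klein quartic and deduce the
theorem.

\subsection{Arcs and holomorphic forms on the Klein quartic}
Let $C$ be the curve $X^3Y+Y^3Z+Z^3X=0$ in $\C P^2$. The functions
$x=-XZ^2/Y^3$ and $y=-X/Y$ identify it with the smooth projective model
of
$$y^7=x(1-x)^2.$$
Thus $x\colon C\to\C P^1$ is a cyclic covering of degree $7$. It is
totally ramified at the points $P_0,P_1,P_\infty$ over $0,1,\infty$, and
unramified elsewhere. Its group is generated by
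$\sigma(x,y)=(x,\zeta y)$, where $\zeta=\exp(2\pi\sqrt{-1}/7)$. We take
$P_0$ as base point. The preimage of $[0,1]$ consists of the seven arcs
$$e_k(t)=\bigl(t,\ \zeta^k\sqrt[7]{t(1-t)^2}\bigr),
\qquad 0\le t\le1,\quad k\in\Z/7\Z,$$
from $P_0$ to $P_1$. Their complement covers the disc
$\C P^1\setminus[0,1]$ with a single, totally ramified branch point, so
it is a disc. Hence the loops $e_p\cdot e_q^{-1}$ generate $H_1(C;\Z)$.

Let $Q=\{1,2,4\}$ be the set of nonzero squares modulo $7$. All indices
below are read modulo $7$. The forms
$$\omega_1=b_1\frac{(1-x)\,dx}{y^6},\qquad
\omega_2=b_2\frac{(1-x)\,dx}{y^5},\qquad
\omega_4=b_4\frac{dx}{y^3}\qquad(b_i>0)$$
have divisors $P_1+3P_\infty$, $P_0+3P_1$ and $3P_0+P_\infty$, and
satisfy $\sigma^*\omega_i=\zeta^i\omega_i$. As $C$ has genus $3$, they
are a basis of its holomorphic $1$-forms. They are positive along the
interior of $e_0$, and we fix the constants $b_i$ by
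$\int_{e_0}\omega_i=1$. Then $u_i(t)=\int_0^te_0^*\omega_i$ increases
strictly from $0$ to $1$. For $i,j\in Q$ put
$$x_{i,j}=\int_{e_0}\omega_i\omega_j=\int_0^1u_i\,du_j.$$
(Our index $4$ is the index $3$ of \cite{T1}.)

\begin{lem}\label{bounds}
We have $x_{i,j}+x_{j,i}=1$ and $0<x_{i,j}<1$. Moreover $x_{2,4}>1/2$.
\end{lem}
\begin{proof}
The numbers $x_{i,j}$ and $x_{j,i}$ are positive, and their sum is
$\int_0^1d(u_iu_j)=1$. The derivative
$$\frac{du_4}{du_2}=\frac{b_4}{b_2}\,t^{2/7}(1-t)^{-3/7}$$
is strictly increasing, so $u_4$ is a strictly convex function of $u_2$.
Its graph joins $(0,0)$ to $(1,1)$. Hence $u_4<u_2$ for $0<t<1$, and
$x_{2,4}>\int_0^1u_4\,du_4=1/2$.
\end{proof}

\subsection{Forms and cycles obtained from the Gauss sum}\label{choice}
Put $\tau=(-1+\sqrt{-7})/2$ and $R=\Z[\tau]$. The quadratic Gauss sum
gives
\begin{equation}\label{gauss}
\chi(n):=\zeta^n+\zeta^{2n}+\zeta^{4n}=
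\begin{cases}
3&\text{if }n\equiv0,\\
\tau&\text{if }n\equiv1,2,4,\\
\overline{\tau}&\text{if }n\equiv3,5,6.
\end{cases}
\end{equation}

\begin{lem}\label{periods}
For every integer $a$, the form
$\varphi_a=\dfrac{1}{\sqrt{-7}}\displaystyle\sum_{i\in Q}\zeta^{ai}\omega_i$
has periods in $R$.
\end{lem}
\begin{proof}
Its period on $e_p\cdot e_q^{-1}$ is
$(\chi(a+p)-\chi(a+q))/\sqrt{-7}$. The three values of $\chi$ are
congruent modulo $\sqrt{-7}\,R$, since $\tau-\overline{\tau}=\sqrt{-7}$
and $3-\tau=\sqrt{-7}\,\overline{\tau}$.
\end{proof}

Fix $k\in\{1,\dots,6\}$ and write $\xi=\zeta^k$. Set
$$\ell=e_k\cdot e_{-k}^{-1},\qquad
L=\sigma_*\ell+\sigma^2_*\ell+\sigma^4_*\ell-\tau\ell.$$
These loops are based at $P_0$, which is fixed by $\sigma$.

\begin{prop}\label{value}
Every holomorphic $1$-form has integral zero over $L$, and
$$\int_L\varphi_{3k}\varphi_{-3k}=-\frac{S(\xi)}{\sqrt{-7}},
\qquad\text{where}\quad
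S(\xi)=\sum_{i\in Q}(2-\xi^i-\xi^{-i})\,x_{i,2i}.$$
\end{prop}
\begin{proof}
Since $\sigma^*\omega_i=\zeta^i\omega_i$, we have
$$\int_L\omega_i=(\chi(i)-\tau)\int_\ell\omega_i=0,\qquad
\int_L\omega_i\omega_j=(\chi(i+j)-\tau)\int_\ell\omega_i\omega_j$$
for $i,j\in Q$. By \eqref{gauss}, the factor $\chi(i+j)-\tau$ is $0$ if
$i=j$ and is $-\sqrt{-7}$ if $i\ne j$. Therefore
\begin{equation}\label{sum}
\int_L\varphi_{3k}\varphi_{-3k}
=-\frac{1}{\sqrt{-7}}\sum_{i\ne j}\xi^{3(i-j)}\int_\ell\omega_i\omega_j.
\end{equation}
The primitive of $\omega_i$ along $\ell$ equals $\xi^iu_i$ on the
outgoing arc and $\xi^i-\xi^{-i}(1-u_i)$ on the returning arc. So
\begin{align*}
\int_\ell\omega_i\omega_j
&=\int_0^1\xi^iu_i\,\xi^jdu_j
-\int_0^1\bigl(\xi^i-\xi^{-i}(1-u_i)\bigr)\,\xi^{-j}du_j\\
&=\xi^{i+j}x_{i,j}+\xi^{-i-j}(1-x_{i,j})-\xi^{i-j}.
\end{align*}
The six pairs in \eqref{sum} are $(i,2i)$ and $(2i,i)$ for $i\in Q$.
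Using $\xi^7=1$ and $x_{2i,i}=1-x_{i,2i}$, we find that their terms are
respectively
$$x_{i,2i}+\xi^{i}(1-x_{i,2i})-\xi^{-4i}\qquad\text{and}\qquad
x_{i,2i}+\xi^{-i}(1-x_{i,2i})-\xi^{4i}.$$
These add up to
$$(2-\xi^i-\xi^{-i})\,x_{i,2i}+(\xi^i+\xi^{-i})-(\xi^{4i}+\xi^{-4i}).$$
The last two brackets cancel in the sum over $i$, because multiplication
by $4$ permutes $Q$.
\end{proof}

\begin{thm}
For the Klein quartic $C$, the class of $C-C^-$ on $J(C)$ modulo
algebraic equivalence is nonzero.
\end{thm}
\begin{proof}
Suppose that it is zero, and let $\xi$ be any primitive seventh root of
unity. The number $S(\xi)$ is real. Proposition \ref{criterion},
Lemma \ref{periods} and Proposition \ref{value} therefore give
$$2S(\xi)\in\sqrt{-7}\,R\cap\R=7\Z.$$
The three weights $2-\xi^i-\xi^{-i}$ are positive, and their sum is
$6-(\xi+\dots+\xi^6)=7$. So $0<S(\xi)<7$ by Lemma \ref{bounds}, and we
must have $S(\xi)=7/2$. This says that the polynomial
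$$\sum_{i=1,2,4}(2-T^i-T^{7-i})\Bigl(x_{i,2i}-\frac12\Bigr)$$
vanishes at all six primitive seventh roots of unity. It also vanishes
at $T=1$ and has degree at most $6$, so it is identically zero. But its
coefficient of $T^2$ is $1/2-x_{2,4}$, which is negative by
Lemma \ref{bounds}. This is a contradiction.
\end{proof}

\end{document}
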